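\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Oc}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Division rings for the universal quantum groups $H(F)$ and $B(E)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16T20; Secondary: 16K40, 20G42}

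\begin{abstract}
We prove that the universal cosovereign Hopf algebra $H(F)$ embeds in a division ring, for every invertible matrix $F$ over every field. We also prove this for the Hopf algebra $B(E)$ of every nondegenerate bilinear form of rank $N\ne1,3$. For $N=3$ we obtain only an embedding into $2\times2$ matrices over a division ring. The results apply to the free unitary and free orthogonal quantum groups, whether or not they are of Kac type.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. Malcev \cite{Ma} and Neumann \cite{Ne} proved that the group algebra of a free group over $k$ embeds in a division ring. Cohn \cite{Co1} proved the same for enveloping algebras of Lie algebras. Over $\mathbb C$, Linnell \cite{Li} obtained an embedding for free groups from the trace on the group von Neumann algebra, by establishing the strong Atiyah conjecture for these groups.

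Among quantum groups, the role of the free groups is played by two families of Hopf algebras. For $F\in\GL_n(k)$, the universal cosovereign Hopf algebra $H(F)$ of Bichon \cite{Bi1} is generated by the entries of two $n\times n$ matrices $u,v$ subject to
\begin{equation}\label{HF}
uv^t=v^tu=1,\qquad vFu^tF^{-1}=Fu^tF^{-1}v=1.
\end{equation}
For $E\in\GL_N(k)$, the Hopf algebra $B(E)$ of Dubois-Violette and Launer \cite{DL} is generated by the entries of an $N\times N$ matrix $b$ subject to
\begin{equation}\label{BE}
b^tEb=E,\qquad bE^{-1}b^t=E^{-1}.
\end{equation}
The coordinate algebras of the free unitary and free orthogonal quantum groups of Wang and Van Daele \cite{Wa,VW} are special cases. Banica \cite{Ba} and Bichon \cite{Bi2,Bi3} studied the comodules of these algebras. Chirvasitu \cite{Ch} proved residual finite dimensionality for the compact forms attached to identity matrices of size different from $3$.

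The embedding problem asks whether the theorem of Malcev and Neumann holds for $H(F)$ and $B(E)$. In size two one can compare them with the noetherian domain $\Oc(\mathrm{SL}_q(2))$ and its free product with $k[z^{\pm1}]$; see \cite{Ba,Bi3}. To our knowledge, the literature contains no embedding in larger size. Linnell's approach is not available for a compact quantum group which is not of Kac type, since its Haar state is not a trace.

In this paper we solve the problem for all the algebras $H(F)$.

\begin{thm}\label{thm:H}
For every field $k$, every $n\ge1$ and every $F\in\GL_n(k)$, the algebra $H(F)$ embeds in a division ring.
\end{thm}

We also solve it for $B(E)$, except in rank three. Rank one is excluded below because $B(E)$ is then the group algebra of $\mathbb Z/2\mathbb Z$.

\begin{thm}\label{thm:B}
Let $k$ be a field and $E\in\GL_N(k)$. If $N=2$ or $N\ge4$, then $B(E)$ embeds in a division ring. If $N=3$, then $B(E)$ embeds in the ring of $2\times2$ matrices over a division ring.
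\end{thm}

We do not decide whether $B(E)$ embeds in a division ring when $N=3$. The two theorems have the following consequences.

\begin{cor}\label{cor:main}
All the algebras $H(F)$ and $B(E)$ are stably finite. Every algebra obtained from the $H(F)$ and the $B(E)$ with $N\ne1,3$ by finitely many tensor products and free products embeds in a division ring, and hence has no zero divisors.
\end{cor}

Our method is to solve \eqref{HF} and \eqref{BE} by triangular matrices over free products of skew Laurent polynomial rings, and to show that tensor products of such solutions separate the elements of the Hopf algebra. A Gauss decomposition reduces this to a statement about a quadratic algebra. We prove that statement by viewing monomials as walks on a tree (Proposition \ref{prop:tree}). No semisimplicity is used, so roots of unity, Jordan blocks and positive characteristic are all allowed.

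We remark that separating elements by tensor products of representations is the idea of Hopf images \cite{BB} and of topological generation \cite{Ch,BCV}. Noncommutative triangular quotients were used in \cite{RV} for a universal version of $\GL_2$. The algebras that link two different forms in Section 2 are those of Bichon's cogroupoids \cite{Bi4}.

\section{The Hopf algebras $H(F)$ and $B(E)$}

In this section we describe both families by bilinear forms and reduce the embedding problem to forms of a simple shape. Until the proofs of Theorems \ref{thm:H} and \ref{thm:B}, the field $k$ is algebraically closed. Algebras are unital $k$-algebras, and division algebras may have infinite dimension.

\begin{defin}
A nonzero algebra $R$ is \emph{stably embeddable} if, for every division algebra $D$, the algebra $D\ot R$ embeds in a division algebra.
\end{defin}

Such an algebra is a domain. We will use the following results of Cohn; see \cite[Chapters 4 and 5]{Co2} and also \cite{Be1}. Let $D_1,D_2$ be division rings containing a division ring $D$, and let $\{1\}\sqcup Y_i$ be a left $D$-basis of $D_i$. Then the alternating words in $Y_1$ and $Y_2$ form a left $D$-basis of the ring coproduct $D_1*_DD_2$. This coproduct is a free ideal ring, and so it embeds in a division ring.

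\begin{lem}\label{lem:class}
\begin{enumerate}
\item Stable embeddability is preserved by subalgebras, opposite algebras, finite tensor products and finite free products.
\item If $\sigma$ is an automorphism of $P=k[y_1,\dots,y_d]$, $d\ge0$, then $P[h^{\pm1};\sigma]$ is stably embeddable. Here $hfh^{-1}=\sigma(f)$ for $f\in P$.
\item Let $R\ne0$ be the union of subspaces $W_1\subseteq W_2\subseteq\cdots$. Suppose that for each $m$ there is a homomorphism from $R$ to a stably embeddable algebra which is injective on $W_m$. Then $R$ is stably embeddable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The cases of subalgebras and opposite algebras are clear. Let $R_1,R_2$ be stably embeddable and choose embeddings $D\ot R_i\subseteq D_i$. Then $D\ot R_1\ot R_2\subseteq D_1\ot R_2$, which embeds in a division algebra. A $k$-basis of $R_i$ containing $1$ extends to a left $D$-basis of $D_i$. Comparing alternating words, we see that $D\ot(R_1*R_2)\to D_1*_DD_2$ is injective. The latter ring embeds in a division ring, which we may replace by the centralizer of $k$.

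(2) The ring $D[y_1,\dots,y_d][h^{\pm1};\sigma]$ is a noetherian domain, so it has a division ring of fractions.

(3) For each $m$ there is a homomorphism from $D\ot R$ to a division algebra $D_m$ which is injective on $D\ot W_m$. These maps embed $D\ot R$ in a nonprincipal ultraproduct of the $D_m$.
\end{proof}

Fix a finite index set $I$, divided into \emph{classes} in one of two ways. In the \emph{orthogonal case} there is one class, of size $N$, and a \emph{form} is any invertible $I\times I$ matrix over $k$. In the \emph{unitary case} there are two classes of size $n$, and a \emph{form} is an invertible $I\times I$ matrix whose two diagonal blocks vanish.

For forms $E,E'$, let $\Oc(E,E')$ be the algebra generated by the entries of a matrix $b=(b_{ij})$, with $b_{ij}=0$ for $i,j$ in different classes, subject to
\begin{equation}\label{rel}
b^tEb=E',\qquad bE'^{-1}b^t=E^{-1}.
\end{equation}
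Put $\Oc(E)=\Oc(E,E)$. In the orthogonal case $\Oc(E)=B(E)$. In the unitary case, writing $b=\diag(u,v)$, we find that
\[
H(F)=\Oc(E)\qquad\text{for}\qquad E=\begin{pmatrix}0&F^{-1}\\1&0\end{pmatrix}.
\]

An \emph{$(E,E')$-point} over an algebra $R$ is a homomorphism $\Oc(E,E')\to R$, which we identify with the image of $b$. For $E'=E$ we call it an \emph{$E$-point}. Relations \eqref{rel} say that $E'^{-1}b^tE$ is a two-sided inverse of $b$. Thus a point is an invertible matrix, block diagonal with respect to the classes, such that $b^tEb=E'$.

Let $b$ be an $(E,E')$-point over $R$ and $b'$ an $(E',E'')$-point over $R'$. Their entries commute in $R\ot R'$, so $(bb')^t=b'^tb^t$ and $bb'$ is an $(E,E'')$-point over $R\ot R'$. Products of points will always be understood in this sense. They give coassociative homomorphisms
\[
\Delta:\Oc(E,E'')\to\Oc(E,E')\ot\Oc(E',E''),\qquad a\mapsto a_{(1)}\ot a_{(2)},
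\]
with counits $\varepsilon:\Oc(E)\to k$, $b\mapsto1$.

For an $(E,E')$-point $b$ over $R$, the matrix $(b^{-1})^t=E^tb(E'^t)^{-1}$ is invertible and satisfies $(b^{-1})^tE'^tb^{-1}=E^t$. This means that $b^{-1}$ is an $(E',E)$-point over $R^{\mathrm{op}}$. Hence $b\mapsto b^{-1}$ defines an anti-homomorphism $\mathsf S:\Oc(E',E)\to\Oc(E,E')$. For $a\in\Oc(E)$, with the coproduct taken through any $E'$, we have
\begin{equation}\label{antipode}
a_{(1)}\mathsf S(a_{(2)})=\varepsilon(a),\qquad \mathsf S(a_{(1)})a_{(2)}=\varepsilon(a).
\end{equation}
Indeed, these identities hold for the generators and are preserved by multiplication.

\begin{lem}\label{lem:change}
Suppose that there is an $(E,E')$-point over a stably embeddable algebra $R$. If $\Oc(E')$ is stably embeddable, then so is $\Oc(E)$.
\end{lem}

\begin{proof}
Put $R'=R^{\mathrm{op}}$. We have homomorphisms $\pi:\Oc(E,E')\to R$ and $\pi':\Oc(E',E)\to R'$, and hence a homomorphism
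\[
\phi:\Oc(E)\to R\ot\Oc(E')\ot R',\qquad a\mapsto\pi(a_{(1)})\ot a_{(2)}\ot\pi'(a_{(3)}).
\]
Using the coproduct $\Oc(E')\to\Oc(E',E)\ot\Oc(E)\ot\Oc(E,E')$, define a linear map by
\[
\psi(r\ot c\ot r')=r\,\pi(\mathsf Sc_{(1)})\ot c_{(2)}\ot\pi'(\mathsf Sc_{(3)})\,r'.
\]
Coassociativity and \eqref{antipode} give $\psi\phi(a)=1\ot a\ot1$. So $\phi$ is injective, and Lemma \ref{lem:class}(1) applies.
\end{proof}

Let $e_{ij}$ denote the matrix units. We call a form \emph{split} if
\begin{equation}\label{split}
E=\sum_{i\in I}c_i\,e_{i\bi},\qquad c_i\in k^\times,
\end{equation}
for an involution $i\mapsto\bi$ of $I$ with at most one fixed point. A fixed point is denoted by $0$; it occurs only in the orthogonal case with $N$ odd. In the unitary case the involution interchanges the classes.

\begin{prop}\label{prop:split}
For every form $E$ there are a split form $E'$ and an $(E,E')$-point over a stably embeddable algebra.
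\end{prop}

\begin{proof}
A change of basis is a point over $k$. Points can be multiplied, and can be extended by an identity matrix on an orthogonal summand. By induction it is therefore enough to split off one antidiagonal $2\times2$ block.

In the unitary case, after a change of basis we have
\[
E=\begin{pmatrix}0&M\\1&0\end{pmatrix},\qquad M=\begin{pmatrix}\mu&0\\ \nu&M_1\end{pmatrix},
\]
where $\mu\in k^\times$ and $\nu$ is a column. Let $y$ be a column of $n-1$ commuting variables. Define $k[y][h^{\pm1};\sigma]$ by the affine automorphism $h^{-1}yh=M_1^{-1}(\mu y+\nu)$, and put
\[
u=\begin{pmatrix}h&y^t\\0&1\end{pmatrix},\qquad v=\begin{pmatrix}h^{-1}&0\\-h^{-1}y&1\end{pmatrix}.
\]
Both matrices are invertible, $v^tu=1$, and $u^tMv=\diag(\mu,M_1)$. So $\diag(u,v)$ is the required point.

In the orthogonal case let $N\ge2$, $\la x,x'\ra=x^tEx'$ and $\Theta=E^{-1}E^t$, so that $\la x,x'\ra=\la x',\Theta x\ra$. The matrix $\Theta$ has an isotropic eigenvector. Indeed, an eigenvector with eigenvalue different from $1$ is isotropic. If $\Theta$ is unipotent and its fixed space has dimension at least two, that space contains a nonzero isotropic vector. Otherwise $\Theta$ is a single unipotent Jordan block. Its fixed vector then has the form $x=(\Theta-1)x'$, and $\la x,x\ra=\la x',x\ra-\la x,x'\ra=0$.

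The left and right orthogonal spaces of an eigenvector coincide. Thus, in a suitable basis,
\[
E=\begin{pmatrix}0&0&\mu\\0&E_1&\nu\\1&\eta^t&\rho\end{pmatrix}
\]
with $\mu\ne0$ and $E_1$ invertible of size $N-2$. Let $y$ be a column of $N-2$ commuting variables and let $z$ be one more variable. Define $\sigma$ on $k[y]$ by
\[
\mu\,\sigma(y)+\nu=E_1(E_1^t)^{-1}(y+\eta),
\]
and put $w=-h^{-1}(E_1^t)^{-1}(y+\eta)$. The element
\[
Q=h^2\big(w^tE_1w+w^t\nu h^{-1}+h^{-1}\eta^tw+\rho h^{-2}\big)
\]
lies in $k[y]$. Extend $\sigma$ to an automorphism of $k[y,z]$ by $\mu\,\sigma(z)=-z-Q$, and consider the invertible matrix
\begin{equation}\label{parabolic}
b=\begin{pmatrix}h&y^t&h^{-1}z\\0&1&w\\0&0&h^{-1}\end{pmatrix}
\end{equation}
over $k[y,z][h^{\pm1};\sigma]$. The blocks $(2,3)$, $(3,2)$ and $(3,3)$ of $b^tEb$ are
\[
(\mu y+\nu)h^{-1}+E_1w,\qquad w^tE_1+h^{-1}(y+\eta)^t,\qquad h^{-2}\big(\mu\,\sigma(z)+z+Q\big).
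\]
All three vanish, and the other blocks agree with those of $E$. This completes the induction step.
\end{proof}

\section{The quadratic algebra of a split form}

In this section $E$ is the split form \eqref{split}. We will construct $E$-points whose columns generate a certain quadratic algebra faithfully up to any given degree.

Let $\Gamma$ be the free group generated by elements $g_i$, $i\in I\setminus\{0\}$, with $g_{\bi}=g_i^{-1}$. Its identity is denoted by $e$, and we put $g_0=e$. Call $(i,j)$ a \emph{root} if $i,j$ are distinct indices of the same class and $j\ne0$. For a root, put $h=g_i$ if $j=\bi$, and $h=g_ig_j^{-1}$ otherwise. In each case $h$ belongs to a basis of $\Gamma$, so $\Gamma=\la h\ra*\Gamma'$ for a free group $\Gamma'$.

\begin{lem}\label{lem:elem}
For every root $(i,j)$ there are a stably embeddable graded algebra $R=\bigoplus_{d\ge0}R_d$, an element $s\in R_1$ and an $E$-point $b^{ij}$ over $R$ with the following properties.
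\begin{enumerate}
\item $R_0=k\Gamma$, and $hs=\lambda sh$ for some $\lambda\in k^\times$. The elements $\alpha s\beta$ form a basis of $R_1$, where $\beta\in\Gamma$ and $\alpha$ runs over any set of representatives of $\Gamma/\la h\ra$.
\item Modulo $R_{\ge2}$ we have
\begin{equation}\label{elem}
b^{ij}\equiv\sum_{l\in I}g_l\,e_{ll}+sg_j\,e_{ij}+\kappa\,g_i^{-1}s\,e_{\bj\bi}
\end{equation}
with $\kappa\in k^\times$, where the last term is omitted if $j=\bi$.
\end{enumerate}
\end{lem}

\begin{proof}
We take $R=P[h^{\pm1};\sigma]*k\Gamma'$, where $P$ is a graded polynomial ring with $P_0=k$ and $P_1=ks$, and $\sigma$ is a graded automorphism. Then $R$ is stably embeddable by Lemma \ref{lem:class}, and (1) follows from the normal form in a free product.

Suppose that $i\ne0$ and $j\ne\bi$. Take $P=k[s]$ and define $b=b^{ij}$ by equality in \eqref{elem}. This matrix is triangular and invertible. The only entries of $b^tEb-E$ that can be nonzero are in positions $(\bi,j)$ and $(j,\bi)$. They equal
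\[
(c_{\bi}+\kappa c_{\bj})\,g_i^{-1}sg_j\qquad\text{and}\qquad c_i\,sh^{-1}+\kappa c_j\,h^{-1}s.
\]
Both vanish for $\kappa=-c_{\bi}/c_{\bj}$ and $\lambda=-\kappa c_j/c_i$.

In the remaining cases we use \eqref{parabolic} with $\nu,\eta,\rho$ equal to zero, noting that a form and its nonzero multiples have the same points. If $j=\bi$, use it on the ordered indices $(i,\bi)$, with $P=k[z]$ and $\deg z=1$. If $i=0$, use it on $(\bj,0,j)$, with $P=k[y,z]$, $\deg y=1$ and $\deg z=2$. In both cases $\sigma$ is graded. Complete the matrix by the diagonal entries $g_l$. Then \eqref{elem} holds with $s$ a nonzero multiple of $z$, respectively of $y$.
\end{proof}

We call the $b^{ij}$ \emph{elementary points}. The homomorphism $R\to R_0=k\Gamma\to k$ sends an elementary point to the identity matrix.

Let $A=A(E)=\bigoplus_{m\ge0}A_m$ be the algebra with generators $x_i$, $i\in I$, and one relation
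\[
r_C=\sum_{i\in C}c_i\,x_ix_{\bi}=0
\]
for each class $C$. It is graded by degree, and also by the \emph{weight} $\wt(x_i)=g_i\in\Gamma$. Every $E$-point $b$ over $R$ defines a homomorphism
\[
\delta_b:A\to R\ot A,\qquad x_i\mapsto\sum_jb_{ij}\ot x_j,
\]
because this substitution sends $r_C$ to $1\ot r_C$ already in the free algebra.

Let $T$ be the Cayley tree of $\Gamma$. Write $[p,q]$ for the geodesic between two vertices, and $|\gamma|=\dist(e,\gamma)$. We regard a word in the $x_i$ as a walk on $T$ starting at $e$. At a vertex $p$, the letter $x_i$ is the \emph{step with label $i$} from $p$ to $pg_i$. A step with label $0$ is a \emph{pause}. The end point of a walk is its weight.

Let $(i,j)$ be a root and $p$ a vertex. Call a step \emph{active} if it has label $i$ and starts in $p\la h\ra$, or has label $\bj$ and starts in $p\la h\ra g_i$. The active steps lie on a geodesic line $\ell$ through $pg_j$ and $p$:
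\begin{itemize}
\item if $i\ne0$, the line continues through $pg_i$, and the active steps are the steps along $\ell$ in the direction from $p$ to $pg_i$;
\item if $i=0$, the vertices of $\ell$ are $p\la g_j\ra$, and the active steps are the pauses on $\ell$ and the steps along $\ell$ with label $\bj$.
\end{itemize}
Let $\theta_p$ be the linear functional on the algebra $R$ of Lemma \ref{lem:elem} such that $\theta_p(ps\beta)=1$ for all $\beta\in\Gamma$, and which vanishes on $\alpha s\beta$ for $\alpha\notin p\la h\ra$ and on $R_d$ for $d\ne1$. Define
\[
\partial^{ij}_p=(\theta_p\ot1)\,\delta_{b^{ij}}:A_m\to A_m.
\]
By \eqref{elem}, the image of a word is a sum with one term for each occurrence of an active step. That term is a nonzero scalar times the word in which this one label is changed, from $i$ to $j$ or from $\bj$ to $\bi$.

To show that such sums do not vanish, we need bases of $A$ adapted to the tree. Until the end of the proof of Proposition \ref{prop:tree}, assume that
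\begin{equation}\label{three}
\text{every class contains at least three nonzero indices.}
\end{equation}
This means $n\ge3$ in the unitary case and $N\ge4$ in the orthogonal case.

A \emph{marking} of a subtree $S$ chooses, for each vertex $p\in S$ and each class $C$, one step from $p$ with label in $C\setminus\{0\}$. The step may leave $S$, but no edge may be marked from both ends. A marking of $S$ extends to $T$: at every other vertex, mark steps pointing away from $S$. A walk is \emph{normal} if no marked step in it is immediately followed by its reverse.

\begin{lem}\label{lem:basis}
For any marking of $T$, the normal walks starting at $e$ form a basis of $A$.
\end{lem}

\begin{proof}
At each vertex, order the labels so that the marked ones exceed the others. Compare walks of equal length at their first difference. If $i\in C$ is marked at $p$, the relation $r_C$ rewrites the subword $x_ix_{\bi}$ starting at $p$ as a combination of smaller closed walks at $p$. This process terminates, and its irreducible words are the normal walks.

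Rewriting one subword does not change the vertex at which a disjoint subword starts, so rewritings at disjoint positions commute. Two reducible subwords could overlap only in $x_ix_{\bi}x_i$, and this would require an edge marked from both ends. Thus normal forms are unique, by the argument of the diamond lemma \cite{Be2}. Each element $w'r_Cw''$ is a multiple of the difference between a word and its rewriting, so the normal form vanishes exactly on the ideal of relations.
\end{proof}

\begin{prop}\label{prop:tree}
Assume \eqref{three}. Let $a\in A_m$ be nonzero and of weight $\gamma$, where $|\gamma|<m$. Then there are a root $(i,j)$ and a vertex $p$ such that $\partial^{ij}_pa$ is nonzero and has a weight $\gamma'$ with $|\gamma'|>|\gamma|$.
\end{prop}

\begin{proof}
Choose a subtree $S$ with the fewest vertices such that $a$ is a combination of walks in $S$ from $e$ to $\gamma$. Call a pair $(p,C)$, $p\in S$, \emph{full} if all steps from $p$ with labels in $C$ stay in $S$. Mark $S$ by steps pointing away from $e$, using a step that leaves $S$ at every pair which is not full. Walks in $S$ are then rewritten only at full pairs, so they remain in $S$. Hence $a$ is a combination, with nonzero coefficients, of distinct normal walks in $S$. We call them the walks of $a$. By minimality, they visit every vertex of $S$.

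We will find a root $(i,j)$ and a vertex $p\in S$ such that, with $v=pg_i$ and $q=pg_j$, the following conditions hold.
\begin{enumerate}
\item[(a)] The vertex $q$ is not in $S$.
\item[(b)] The step with label $i$ at $p$ occurs in some walk of $a$, and no other active step occurs in any of them.
\item[(c)] After any occurrence of this step, a walk of $a$ stays in a fixed subtree $S_1\subseteq S$ containing $v$. This subtree has at most one edge at $v$, and the label of that edge, read from $v$, is not $\bj$.
\item[(d)] $\dist(v,\gamma)\ge\dist(p,\gamma)$.
\end{enumerate}
If $S\ne[e,\gamma]$, choose a leaf $v$ of $S$ different from $e$ and $\gamma$. There are four cases.

\emph{Case 1: $S\ne[e,\gamma]$, and no walk of $a$ pauses at $v$.} Let $p$ be the neighbour of $v$ in $S$, let $i$ be the label from $p$ to $v$, and let $C$ be its class. Every visit to $v$ is a subword $x_ix_{\bi}$ starting at $p$. If $(p,C)$ were full, the relation $r_C$ would remove all these visits without leaving $S$, contrary to minimality. So $pg_j\notin S$ for some $j\in C\setminus\{0\}$. The line $\ell$ meets $S$ only in $[p,v]$, and (a)--(d) hold with $S_1=S$.

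\emph{Case 2: $S\ne[e,\gamma]$, and some walk of $a$ pauses at $v$.} We are then in the orthogonal case, and $\Gamma$ has rank at least two. Put $p=v$ and $i=0$. Choose $j\ne0$ such that neither $j$ nor $\bj$ labels the edge of $S$ at $v$. The line $\ell$ meets $S$ only in $p$, and (a)--(d) hold with $S_1=S$.

\emph{Case 3: $S=[e,\gamma]$, and some walk of $a$ makes a step towards $e$.} Among all such steps choose the one, from $p$ to $v$, which is nearest to $e$. Let $i$ be its label. Since $S$ has at most two edges at $p$, assumption \eqref{three} gives $j$ in the class of $i$ with $pg_j\notin S$. The line $\ell$ meets $S$ inside $[e,p]$, and the active steps there point towards $e$. By our choice only the step from $p$ to $v$ occurs, and after it a walk stays in $S_1=[v,\gamma]$. So (a)--(d) hold.

\emph{Case 4: $S=[e,\gamma]$, and no walk of $a$ makes a step towards $e$.} Since $|\gamma|<m$, pauses occur. Let $p=v$ be the vertex nearest to $e$ at which one occurs, and put $i=0$ and $S_1=[p,\gamma]$. Suppose first that $S$ has two edges at $p$ which involve different generators of $\Gamma$. Let $j$ be the label with which $[e,\gamma]$ enters $p$. Then $pg_j\notin S$, and $\ell$ meets $S$ inside $[e,p]$. On this intersection the walks pause only at $p$, and they make no step with label $\bj$. Otherwise, choose $j\ne0$ such that neither $j$ nor $\bj$ labels an edge of $S$ at $p$. Then $\ell$ meets $S$ only in $p$. In both situations (a)--(d) hold.

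We now compute $\partial^{ij}_pa$. Let $\tau$ be left multiplication by $qv^{-1}$. It is an automorphism of $T$ preserving labels, and $\tau v=q$. By (a) and (c), the trees $S$ and $\tau S_1$ lie on opposite sides of the edge $[p,q]$, which we call the bridge. By (b), every walk in the expansion of $\partial^{ij}_pa$ comes from a walk of $a$ together with one occurrence of the step from $p$ to $v$. It follows the old walk in $S$ up to this occurrence, crosses the bridge, and then follows the translate by $\tau$ of the remainder. It crosses the bridge exactly once, so it determines both the old walk and the occurrence. Thus the new walks are pairwise distinct, and their coefficients are nonzero.

Mark the tree $S\cup[p,q]\cup\tau S_1$ as follows. On $S$ keep the old marks, except that at $p$ the mark in the class of $j$ becomes the bridge. At the vertices of $\tau S_1$ other than $q$, use the translates of the old marks. At $q$, mark in each class a step which is neither along the bridge nor in $\tau S_1$; this is possible by (c) and \eqref{three}. No edge is marked from both ends, and all the new walks are normal. By Lemma \ref{lem:basis}, $\partial^{ij}_pa\ne0$. Its weight is $\tau\gamma$, and (d) gives
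\[
|\tau\gamma|=|p|+1+\dist(v,\gamma)\ge|p|+1+\dist(p,\gamma)>|\gamma|.\qedhere
\]
\end{proof}

From now on assume $n\ge2$ in the unitary case and $N\ge2$ in the orthogonal case. Choose an index $\omega(C)\ne0$ in each class $C$ so that $\overline{\omega(C)}$ is never a chosen index. Write $\omega(i)=\omega(C)$ for $i\in C$. Sending the chosen generators to $1$ and all others to $0$ defines a character of $A$. Composing it with $\delta_b$, we obtain for each $E$-point $b$ over $R$ a homomorphism
\[
\ev_b:A\to R,\qquad x_i\mapsto b_{i\,\omega(i)}.
\]
For a product of points we have
\begin{equation}\label{evprod}
\ev_{bb'}=(1\ot\ev_{b'})\,\delta_b.
\end{equation}

\begin{thm}\label{thm:faithful}
Let $E$ be split, with $n\ge2$ in the unitary case, and $N=2$ or $N\ge4$ in the orthogonal case. For every $m$ there is an $E$-point $b$ over a stably embeddable algebra such that $\ev_b$ is injective on each of $A_0,\dots,A_m$.
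\end{thm}

\begin{proof}
First assume \eqref{three}. Let $\mathcal P$ be the set of finite products of elementary points. They are defined over stably embeddable algebras. Specializing either factor to the identity matrix shows that
\begin{equation}\label{directed}
\ker\ev_{bb'}\subseteq\ker\ev_b\cap\ker\ev_{b'}\qquad(b,b'\in\mathcal P).
\end{equation}
The spaces $A_d$ are finite dimensional. It therefore suffices to show that
\[
J=A_d\cap\bigcap_{b\in\mathcal P}\ker\ev_b
\]
is zero for every $d$.

We have $\ev_b(x_i)\ne0$ for $b=b^{i\,\omega(i)}$ if $i\ne\omega(i)$, and for every elementary point if $i=\omega(i)$. By \eqref{directed}, a single $\ev_b$ is nonzero on all the generators. Its target is a domain, so $J$ contains no word.

By \eqref{evprod}, $\delta_b(J)\subseteq R\ot J$ for each elementary point $b$ over $R$. The component in $R_0=k\Gamma$ shows that $J$ is graded by weight. The component in $R_1$ shows that $J$ is stable under all $\partial^{ij}_p$. If $J\ne0$, choose a nonzero $a\in J$ of weight $\gamma$ with $|\gamma|$ maximal. Proposition \ref{prop:tree} forces $|\gamma|=d$. Then $a$ is a nonzero multiple of the unique word of length $d$ and weight $\gamma$, a contradiction.

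It remains to treat the two cases of size two, where one elementary point suffices. If $N=2$, let $I=\{1,\bar1\}$ with chosen index $1$. The space $A_d$ is spanned by the words $x_1^{d-l}x_{\bar1}^{\,l}$. The point $b^{\bar11}$ sends $x_1\mapsto g_1$ and $x_{\bar1}\mapsto sg_1$. The images of these words are nonzero and have distinct degrees $l$, so they are linearly independent.

If $n=2$, let the classes be $\{1,2\}$ and $\{\bar1,\bar2\}$, with chosen indices $1$ and $\bar2$. Put $g=g_1$. The point $b^{21}$ is defined over $k[s][h^{\pm1};\sigma]*k[g^{\pm1}]$ and gives
\[
x_1\mapsto g,\qquad x_2\mapsto sg,\qquad x_{\bar2}\mapsto g^{-1}h^{-1},\qquad x_{\bar1}\mapsto\kappa\,g^{-1}h^{-1}s.
\]
Call $x_2$ and $x_{\bar1}$ heavy. Cut a word into pieces between any two adjacent letters of the same class. Up to nonzero scalars, the two relations of $A$ move the heavy positions freely inside a piece. So a word is determined in $A$, up to a scalar, by its sequence of classes and the number of heavy letters in each piece.

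The image of a nonempty word is a nonzero multiple of
\begin{equation}\label{rank2}
g^{-\alpha}\,m_1\,g^{\epsilon_1}\,m_2\cdots g^{\epsilon_{l-1}}\,m_l\,g^{\beta},\qquad m_r=h^{-a_r}s^{d_r}.
\end{equation}
Here $a_r$ and $d_r$ count the barred and the heavy letters of the $r$-th piece. We have $\epsilon_r=1$ at a cut between unbarred letters and $\epsilon_r=-1$ at a cut between barred letters. Finally, $\alpha=1$ if the first letter is barred, $\beta=1$ if the last letter is unbarred, and these exponents are zero otherwise.

The equality $m_r=1$ holds only for the piece $x_1$, and then no adjacent factor is $g^{-1}$. Thus \eqref{rank2} is a reduced monomial in the free product. It determines the first and last class of each piece and the numbers $a_r,d_r$. It therefore determines the word up to a scalar in $A$, and $\ev_{b^{21}}$ is injective.
\end{proof}

\section{Embedding theorems for $H(F)$ and $B(E)$}

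In this section we pass from $A(E)$ to $\Oc(E)$ and prove the results stated in the introduction.

\begin{thm}\label{thm:main}
Let $E$ be any form in the unitary case, or any form with $N=2$ or $N\ge4$ in the orthogonal case. Then $\Oc(E)$ is stably embeddable.
\end{thm}

\begin{proof}
By Lemma \ref{lem:change} and Proposition \ref{prop:split}, we may assume that $E$ is split. In the unitary case with $n=1$, the algebra $\Oc(E)$ is a Laurent polynomial ring. In all other cases Theorem \ref{thm:faithful} applies.

The form $E^{-1}$ is split for the same involution. Put $A=A(E)$ and $A'=A(E^{-1})$, and denote the generators and relations of $A'$ by $x'_i$ and $r'_C$. We use the same indices $\omega(C)$ for both algebras. Let $\mathcal F$ be the free algebra on the $b_{ij}$ with $i,j$ in the same class, and consider the homomorphism
\[
\chi:\mathcal F\to A\ot A',\qquad b_{ij}\mapsto x_i\ot x'_j.
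\]
A word in the $b_{ij}$ is the same as a pair of words, in the $x_i$ and in the $x'_j$, with the same sequence of classes. Both $A$ and $A'$ are graded by sequences of classes. Hence $\ker\chi$ is the ideal generated by the elements
\[
r_C\ot x'_ix'_{\bj}\qquad\text{and}\qquad x_ix_{\bj}\ot r'_C\qquad(i,j\in C).
\]
These are exactly the quadratic parts of the entries of $b^tEb-E$ and $bE^{-1}b^t-E^{-1}$.

Let $0\ne f\in\Oc(E)$. Choose a representative in $\mathcal F$ of least degree $d$, and let $f_d$ be its top homogeneous part. Then
\begin{equation}\label{top}
0\ne\chi(f_d)\in A_d\ot A'_d,
\end{equation}
since otherwise the defining relations would lower the degree of the representative.

Fix $m$. Theorem \ref{thm:faithful} gives an $E$-point $b$ over $R$ and an $E^{-1}$-point $b'$ over $R'$, with $R$ and $R'$ stably embeddable, whose evaluation maps are injective in each degree $d\le m$. By \eqref{rel}, the transpose $b'^t$ is an $E$-point.

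Let $\zeta$ be a variable. Let $Z$ be the diagonal matrix with entry $\zeta$ at each $\omega(C)$, entry $\zeta^{-1}$ at each $\overline{\omega(C)}$, and entry $1$ elsewhere. It is an $E$-point over $k[\zeta^{\pm1}]$. The product $bZb'^t$ defines a homomorphism
\[
\Phi:\Oc(E)\to(R\ot R')[\zeta^{\pm1}]
\]
into a stably embeddable algebra. It sends the generator with indices $i,j$ to
\[
\zeta\,\ev_b(x_i)\ot\ev_{b'}(x'_j)+\text{terms of lower degree in }\zeta.
\]
If $d\le m$, the coefficient of $\zeta^d$ in $\Phi(f)$ is therefore $(\ev_b\ot\ev_{b'})\chi(f_d)$, which is nonzero by \eqref{top}. So $\Phi$ is injective on the span of the words of length at most $m$. The theorem follows from Lemma \ref{lem:class}(3).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:H} and \ref{thm:B}]
Let $k$ be arbitrary. The algebras $H(F)$ and $B(E)$ embed in their scalar extensions to an algebraic closure, and these have the same presentations. Theorem \ref{thm:main} thus gives all the assertions except the one for $N=3$.

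For that assertion, let $E\in\GL_N(k)$ and consider the unitary case with
\[
\widetilde E=\begin{pmatrix}0&E\\E&0\end{pmatrix}.
\]
The algebra $\Oc(\widetilde E)$ is generated by two matrices $u,v$ subject to
\[
u^tEv=v^tEu=E,\qquad uE^{-1}v^t=vE^{-1}u^t=E^{-1}.
\]
These relations show that
\[
b_{ij}\mapsto\begin{pmatrix}0&u_{ij}\\v_{ij}&0\end{pmatrix}
\]
defines a homomorphism $\iota:B(E)\to M_2(\Oc(\widetilde E))$. They also show that $u,v\mapsto b$ defines a homomorphism $\Oc(\widetilde E)\to B(E)$. If we apply the latter to $\iota(f)$ and add the two entries of the first row, we recover $f$. So $\iota$ is injective, and $\Oc(\widetilde E)$ embeds in a division ring by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A subring of a matrix ring over a division ring is stably finite. Tensor products and free products commute with extension of scalars, so the second assertion follows from Theorem \ref{thm:main} and Lemma \ref{lem:class}(1).
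\end{proof}

\begin{remark}
For $N=3$ the group $\Gamma$ is cyclic and $T$ is a line, so assumption \eqref{three} fails. This is the only point at which the proof of Theorem \ref{thm:main} breaks down. The conclusion of Theorem \ref{thm:faithful} for $N=3$ would give an embedding of $B(E)$ in a division ring in this remaining case.
\end{remark}

\end{document}
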